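\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{Brown--Halmos theorems on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

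\begin{abstract}
We prove Brown--Halmos theorems for Toeplitz operators with bounded pluriharmonic symbols on smoothly bounded pseudoconvex domains in $\C^N$, $N\geq2$, with trivial first cohomology. No symmetry is assumed. We solve the zero product problem on every such domain. On strongly pseudoconvex domains we find all semi-commuting pairs, and for $N=2$ we find all vanishing finite sums of semi-commutators, hence all commuting pairs. The key result says that an algebraic relation between Toeplitz operators forces parts of their symbols to be smooth up to the boundary. In dimension two, this reduces the problem to the kernel of the CR Paneitz operator.
\end{abstract}

\maketitle

\section{Introduction and main results}

Brown and Halmos \cite{BH} showed that two Toeplitz operators on the Hardy space of the disc satisfy no unexpected relations. The product $T_\phi T_\psi$ is a Toeplitz operator only if $\bar\phi$ or $\psi$ is holomorphic, it vanishes only if one factor does, and the factors commute only in three obvious situations. On a Bergman space the natural counterpart of a Hardy space symbol is a bounded pluriharmonic function, and a large literature asks which of these statements survive.

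For the disc, the commuting problem was solved by Axler and \v{C}u\v{c}kovi\'c \cite{AxC} and the product problem by Ahern and \v{C}u\v{c}kovi\'c \cite{AC}; see also \cite{A,GSZ}. For the ball, Zheng \cite{Zh} described the commuting pairs, and Le and Tikaradze \cite{LT} treated finite sums of products, even modulo operators of finite rank. Zero products with harmonic symbols on the ball were studied by Choe and Koo \cite{CK} and recently by Wang and Zhao \cite{WZ}, under continuity assumptions at the boundary. There are also results for polydiscs \cite{CKL} and for proper images of symmetric domains \cite{GR}.

These works use an explicit reproducing kernel and, in most cases, a transitive group of automorphisms. A general domain in several variables has neither. The closest result we know in that generality is due to \c{S}ahuto\u{g}lu and Tikaradze \cite{ST}. It extends a planar theorem of Axler, \v{C}u\v{c}kovi\'c and Rao \cite{ACR} to operators that commute with at least $N$ holomorphic Toeplitz operators. Our goal is to prove the Brown--Halmos theorems themselves on general domains.

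Throughout, $N\geq 2$ and $\Omega\subset\C^N$ is a bounded pseudoconvex domain with $C^\infty$ boundary and $H^1(\Omega,\R)=0$. We write $\Gamma$ for the set of strongly pseudoconvex boundary points, which is nonempty and open in $\partial\Omega$. Let $\delta$ be the distance to $\partial\Omega$. For $x\in\partial\Omega$, let $x_t$ be the point at distance $t$ along the inner normal at $x$, and put $\psi^*(x)=\lim_{t\to0}\psi(x_t)$ when the limit exists.

Let $A^2$ be the Bergman space of $\Omega$, $P$ the Bergman projection, $K_w(z)=K(z,w)$ the Bergman kernel and $k_w=K_w/\|K_w\|$. The Toeplitz operator with symbol $\psi\in L^\infty$ is $T_\psi p=P(\psi p)$. Put $\cL=\bigcap_{q<\infty}L^q(\Omega)$ and let $\cA$ be the algebra of holomorphic functions in $\cL$. Every pluriharmonic function on $\Omega$ has the form $\phi=f+\bar g$ with $f,g$ holomorphic. If $\phi$ is bounded, then $\nabla\phi=O(1/\delta)$, so $f$ and $g$ grow at most like $\log(1/\delta)$ and belong to $\cA$.

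Our first main result describes when a sum of semi-commutators vanishes. No boundary regularity of the symbols is assumed.

\begin{theorem}\label{T:sums}
Let $\Omega$ be strongly pseudoconvex, and let $\phi_j=f_j+\bar g_j$ and $\psi_j=u_j+\bar v_j$, $1\leq j\leq n$, be bounded pluriharmonic functions. Suppose that $N=2$ or $n=1$. Then
\[\sum_{j=1}^nT_{\phi_j}T_{\psi_j}=T_{\sum_j\phi_j\psi_j}\]
if and only if $\sum_{j}f_j\bar v_j$ is pluriharmonic.
\end{theorem}

\begin{corollary}\label{C:commute}
Let $\Omega$ be strongly pseudoconvex and let $\phi,\psi$ be bounded pluriharmonic functions.
\begin{enumerate}[(a)]
\item $T_\phi T_\psi=T_{\phi\psi}$ if and only if $\bar\phi$ or $\psi$ is holomorphic.
\item If $N=2$, then $T_\phi$ and $T_\psi$ commute if and only if both symbols are holomorphic, both are anti-holomorphic, or a nontrivial linear combination of them is constant.
\end{enumerate}
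\end{corollary}

Our second main result concerns zero products. It holds in all dimensions $N\geq2$, does not need strong pseudoconvexity, and allows one symbol to be arbitrary. It is stated in terms of the Berezin transform
\[B(h)(z)=\int_\Omega h\,|k_z|^2\,dV.\]

\begin{theorem}\label{T:zero}
Let $\phi\not\equiv0$ be bounded and pluriharmonic, and let $\psi\in L^\infty(\Omega)$. If $T_\phi T_\psi$ or $T_\psi T_\phi$ has finite rank, then $B(\psi)^*=0$ almost everywhere on $\Gamma$.
\end{theorem}

\begin{corollary}\label{C:zero}
Let $\phi$ be bounded and pluriharmonic, let $\psi$ be bounded, and suppose that $T_\phi T_\psi$ has finite rank. Then $\phi\equiv0$ or $\psi\equiv0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\psi$ is pluriharmonic;
\item $\psi$ is harmonic and $\Omega$ is strongly pseudoconvex.
\end{enumerate}
\end{corollary}

For the ball, part (a) is \cite[Corollary 1.2(b)]{LT}. To our knowledge, Theorem \ref{T:zero} and part (b) are new even for the ball.

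As in \cite{AxC,Zh,LT}, the identity in Theorem \ref{T:sums} says that a function of finite rank, meaning a finite sum $\sum_jf_j\bar v_j$ with $f_j,v_j$ holomorphic, is fixed by the Berezin transform. This leads to the following problem.

\begin{question}
Which functions of finite rank satisfy $B(U)=U$?
\end{question}

\begin{theorem}\label{T:fixed}
Let $U=\sum_{j=1}^nf_j\bar v_j$ with $f_j,v_j\in\cA$, and suppose that $B(U)=U$.
\begin{enumerate}[(a)]
\item If each of the families $\{f_j\}$ and $\{v_j\}$ is linearly independent modulo constants, then all $f_j$ and $v_j$ belong to $C^\infty(\Omega\cup\Gamma)$.
\item If $\Omega$ is strongly pseudoconvex, and $N=2$ or $n=1$, then $U$ is pluriharmonic.
\end{enumerate}
\end{theorem}

\begin{remark}
The topological hypothesis cannot be dropped from Corollary \ref{C:commute}(b). The domain $\{(\log|z_1|)^2+(\log|z_2|)^2<1\}$ is strongly pseudoconvex, and $\log|z_1|$, $\log|z_2|$ are bounded and pluriharmonic on it. Their Toeplitz operators are diagonal in the basis of Laurent monomials, so they commute. Some integrability is needed in Theorem \ref{T:fixed}, as the examples on the ball in \cite{AR,LT} show.
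\end{remark}

On the ball, \cite{LT} turns the finite rank condition into a differential equation and applies a Luecking type theorem. That step is not available here. Instead we test the operator identity on functions that vanish to high order at a point near the boundary, and solve for the derivatives of the symbols there. The idea of extracting boundary regularity from an identity for $P$ goes back to Bell and Ligocka \cite{BL}. We then show that, for $N=2$, a smooth fixed point of finite rank is annihilated by the CR Paneitz operator. For harmonic functions of the invariant Laplacian and its relatives, obstructions of this kind were found by Graham \cite{Gr} and Graham and Lee \cite{GL}.

The CR Paneitz operator $\cP_\theta$ is a real fourth order differential operator, defined on a strongly pseudoconvex CR three-manifold by the Tanaka--Webster connection of a contact form $\theta$. It annihilates CR pluriharmonic functions, which are locally the real parts of CR functions, and it satisfies $\cP_{e^\Upsilon\theta}=e^{-2\Upsilon}\cP_\theta$; see \cite{GL,Hi}. We close this section with the global result that we need.

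\begin{theorem}[Takeuchi {\cite[Theorem 1.1]{Ta}}]\label{T:Takeuchi}
On a closed embeddable strongly pseudoconvex CR manifold of dimension three, the kernel of the CR Paneitz operator consists of CR pluriharmonic functions.
\end{theorem}

\section{Some results on the Bergman kernel and boundary values}

We first recall what is known about the kernel. Part (a) below is in \cite{BC}. Part (b) follows from the pseudolocal estimates for $P$ in \cite[\S1]{Ko}. Part (c) is due to Fefferman \cite{Fe} and Boutet de Monvel and Sj\"ostrand \cite{BS} when $\Gamma=\partial\Omega$; for the local version see \cite[\S1]{HM}.

\begin{theorem}\label{T:kernel}
\begin{enumerate}[(a)]
\item $P$ is bounded on the $L^2$ Sobolev space of some order $s\in(0,1/2)$.
\item Each $K_w$ belongs to $C^\infty(\Omega\cup\Gamma)$. If $W$ is a small neighborhood of $x\in\Gamma$, then for each multi-index $\alpha$ the map $z\mapsto\partial_z^\alpha K(z,\cdot)$ extends continuously from $\overline\Omega\cap W$ into $L^2(\Omega\setminus W)$.
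\item For $z,\zeta\in\Omega\cap W$,
\[K(z,\zeta)=a(z,\zeta)\Psi(z,\zeta)^{-N-1}+b(z,\zeta)\log\Psi(z,\zeta).\]
Here $a,b,\Psi$ are smooth up to the boundary, $a(x,x)>0$, and $\Psi(z,z)$ is a defining function that is positive inside. The forms $\bar\partial_z\Psi$ and $\partial_\zeta\Psi$ vanish to infinite order on the diagonal, and
\[|\Psi(z,\zeta)|\gtrsim\delta(z)+\delta(\zeta)+|z-\zeta|^2.\]
\end{enumerate}
\end{theorem}

In particular $|\partial_z^\alpha K|\lesssim|\Psi|^{-N-1-|\alpha|}$ on $W\times W$, and both $|K(x,x_t)|$ and $K(x_t,x_t)$ are comparable to $t^{-N-1}$. The set $\{\zeta\in\Omega\cap W:|\Psi(z,\zeta)|<t\}$ has volume $O(t^{N+1})$. The nonisotropic balls $\{y\in\Gamma:|\Psi(x,y)|<t\}$ have surface measure comparable to $t^N$, and the Lebesgue density theorem holds for them \cite{St}. We call the corresponding density points nonisotropic.

The kernel $K_w$ is the projection of a bump function of mass one that is radial about $w$ and supported in the ball of radius $\delta(w)/2$. So (a) and the Sobolev embedding give some $q>2$ with
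\begin{equation}\label{E:Lq}
\|K_w\|_{L^q}\lesssim\delta(w)^{-N-1/2}.
\end{equation}
Thus $hK_w\in L^2$ for $h\in\cL$, and we can define
\[T_hp(z)=\int_\Omega h(\zeta)p(\zeta)K(z,\zeta)\,dV(\zeta),\qquad h\in\cL,\ p\in A^2,\ z\in\Omega.\]
If $f\in\cA$, then $fK_w\in A^2$ for every $w$. It follows that, for $\psi\in L^\infty$,
\begin{equation}\label{E:rules}
T_{\bar f}K_w=\overline{f(w)}K_w,\qquad T_fp=fp,\qquad T_{\bar f}T_\psi=T_{\bar f\psi},
\end{equation}
and that $B$ fixes $f$ and $\bar f$.

Our test functions form the linear span $\cS$ of the products of holomorphic polynomials with kernels $K_w$. This space is dense in $A^2$ and contained in $C^\infty(\Omega\cup\Gamma)$, and $hp\in L^2$ for $h\in\cL$ and $p\in\cS$.

\begin{lemma}\label{L:flat}
Let $x\in\Gamma$, $h\in\cL$, and let $\cF\subset\cS$ be a finite dimensional subspace.
\begin{enumerate}[(a)]
\item The integral defining $T_hp(x)$ converges absolutely if $p\in\cS$ and $p(x)=0$. If $p_z\in\cF$ depends continuously on $z\in\overline\Omega$ near $x$ and $p_z(z)=0$, then $z\mapsto T_hp_z(z)$ is continuous at $x$.
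\item Let $k\geq0$ and $M=2(N+1+k)$. If $z\in\Omega$ is near $x$ and all derivatives of $p\in\cF$ of order less than $M$ vanish at $z$, then $|\partial^\beta(T_hp)(z)|\leq C\|p\|$ for $|\beta|\leq k$. The constant $C$ is independent of $z$ and $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrals over $\Omega\setminus W$ are handled by Theorem \ref{T:kernel}(b). In (a) we have, on $\Omega\cap W$,
\[|p_z(\zeta)K(z,\zeta)|\lesssim|\Psi(z,\zeta)|^{-N-1/2}.\]
The right side is bounded in some $L^q$ with $q>1$, uniformly in $z$. So the integrands are uniformly integrable and Vitali's theorem applies. In (b), Taylor's formula gives $|p(\zeta)|\lesssim\|p\|\,|\zeta-z|^M$, while $|\partial_z^\beta K(z,\zeta)|\lesssim|\zeta-z|^{-M}$.
\end{proof}

The next lemma separates the derivatives at a boundary point from the other functionals that we shall meet.

\begin{lemma}\label{L:independent}
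Let $x\in\Gamma$, $h\in\cL$, $y\in A^2$, and let $c_\alpha$ be finitely many constants. Then all $c_\alpha$ vanish if either of the following holds:
\begin{enumerate}[(a)]
\item $\sum_\alpha c_\alpha\partial^\alpha p(x)=\inner py$ for all $p\in\cS$;
\item $c_0=0$, and $\sum_{\alpha}c_\alpha\partial^\alpha p(x)=T_hp(x)+\inner py$ for all $p\in\cS$ with $p(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_t=K_{x_t}/K_{x_t}(x)$. Then $e_t(x)=1$, the functions $e_t$ are uniformly bounded on $\Omega\cap W$, and $\|e_t\|_{L^q}\to0$ by \eqref{E:Lq}. Suppose that $c_\alpha\neq0$, with $|\alpha|$ maximal, and take $p=(\zeta-x)^\alpha e_t$. The left side equals $\alpha!\,c_\alpha$ for all $t$, while $\inner py\to0$. In case (b) we have $\alpha\neq0$ and $T_hp(x)\to0$. This follows from dominated convergence on $\Omega\cap W$ and from $\|he_t\|_{L^2}\to0$ on the rest. In both cases $c_\alpha=0$, a contradiction.
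\end{proof}

We turn to boundary values. By Fatou's theorem, bounded harmonic functions have nontangential limits almost everywhere.

\begin{lemma}\label{L:limit}
If $\psi$ is bounded and harmonic, then $\|(\psi-\psi^*(x))k_{x_t}\|\to0$ as $t\to0$, for almost every $x\in\Gamma$.
\end{lemma}

\begin{proof}
By the theorems of Egorov and Lusin, we may assume that $x$ is a nonisotropic density point of a compact set $E\subset\Gamma$ on which $\psi^*$ is continuous and the normal limits are uniform. On $W$ we have $|k_{x_t}|^2\lesssim t^{N+1}|\Psi(x_t,\cdot)|^{-2N-2}$. Hence, for fixed $A>1$, the mass of $|k_{x_t}|^2dV$ outside
\[G=\{\zeta\in\Omega\cap W:|\Psi(x_t,\zeta)|<At\}\]
is $O(A^{-N-1}+t^{N+1})$, and $|k_{x_t}|^2\lesssim t^{-N-1}$ on $G$. Every point of $G$ has the form $y_s$ with $s+|\Psi(x,y)|\lesssim At$. The points with $y\notin E$ have volume $o(t^{N+1})$, and on the others $\psi$ tends uniformly to $\psi^*(x)$. Let $t\to0$ and then $A\to\infty$.
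\end{proof}

We shall use normal coordinates at $x\in\Gamma$. Write $z=(z',z_N)$ and
\[\|z\|=|z'|+|z_N|^{1/2},\qquad\Lambda_\eps z=(\eps z',\eps^2z_N),\qquad r_0=\im z_N-|z'|^2.\]
Thus $z'$ has weight one and $z_N$ has weight two. Let $\Omega_0=\{r_0>0\}$ be the Siegel domain. There are holomorphic coordinates centered at $x$ in which $\Omega$ is given by $r>0$, where $r$ is smooth and $r=r_0+O(\|z\|^3)$. If $N=2$, they can be chosen so that
\begin{equation}\label{E:Moser}
r=r_0+O(\|z\|^5);
\end{equation}
see \cite{CM}. The sets $\Gamma\cap\{\|z\|<\eps\}$ are comparable to the nonisotropic balls of radius $\eps^2$ about $x$.

Part (a) of the following lemma is standard. Part (b) is false in one variable.

\begin{lemma}\label{L:unique}
Let $W$ be a small ball centered at a point of $\Gamma$, let $E\subset\Gamma\cap W$ have positive measure, and let $\phi=f+\bar g$ be bounded and pluriharmonic on $\Omega$.
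\begin{enumerate}[(a)]
\item If $F$ is bounded and holomorphic on $\Omega\cap W$ and $F^*=0$ on $E$, then $F\equiv0$. If $\phi^*=0$ almost everywhere on $\Gamma\cap W$, then $\phi\equiv0$.
\item If $f\in C^2(\overline\Omega\cap W)$ and $\phi^*=0$ on $E$, then $\phi\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take normal coordinates at a nonisotropic density point of $E$. For $\omega$ in a small fixed ball about $(0,\ldots,0,i)\in\C^{N-1}$, put
\[D_\omega=\{\tau\in\C:|\tau|<2,\ \Lambda_\eps(\tau,\omega)\in\Omega\},\qquad R_\omega^2=r_0(0,\omega).\]
For small $\eps$, each $D_\omega$ is a smooth Jordan domain whose boundary is an $O(\eps)$ perturbation, in $C^2$, of the circle $|\tau|=R_\omega$. These slices meet $\partial\Omega$ transversally. Their boundaries fill a fixed proportion of a nonisotropic ball of radius comparable to $\eps^2$. By Fubini's theorem, for every small $\eps$ there is a set of $\omega$ of positive measure for which the part of $\partial D_\omega$ corresponding to $E$ has harmonic measure at least $3/4$ at $\tau=0$. We may also assume that the nontangential limits of the functions involved exist almost everywhere on $\partial D_\omega$.

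(a) The function $F$ vanishes on all these slices, and their union has positive volume. For the second assertion take $E$ of full measure in $\Gamma\cap W$. Then $\phi$ is bounded and harmonic with zero boundary values on almost every slice, so it vanishes on an open set.

(b) Near the origin $g$ is bounded, and $g^*=-\bar f$ on $E$. Fix one of the slices and put $c=\partial_1f(0)$ and $\kappa=f(\Lambda_\eps(0,\omega))$. On $\partial D_\omega$ we have
\[f(\Lambda_\eps(\tau,\omega))=\kappa+\eps c\tau+O(\eps^2),\qquad|\tau|^2=R_\omega^2+O(\eps).\]
Hence the holomorphic function
\[G(\tau)=\tau\big(g(\Lambda_\eps(\tau,\omega))+\bar\kappa\big)+\eps\bar cR_\omega^2\]
is $O(1)$ on $D_\omega$ and $O(\eps^2)$ on the part of $\partial D_\omega$ corresponding to $E$. Since $\log|G|$ is subharmonic,
\[\eps|c|R_\omega^2=|G(0)|=O(\eps^{3/2}).\]
So $c=0$, and the same holds for $\partial_2f(0),\ldots,\partial_{N-1}f(0)$.

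Therefore $Lf=0$ almost everywhere on $E$ for each smooth tangential vector field $L$ of type $(1,0)$. As $Lf$ is $C^1$ on the boundary, $\bar LLf=0$ almost everywhere on $E$ too. Since $\bar Lf\equiv0$, we get $[\bar L,L]f=0$ there. These fields span the complexified tangent space of $\Gamma$, so $\nabla f=0$ almost everywhere on $E$. By (a), $f$ is constant. Then $\bar\phi$ is holomorphic, and (a) gives $\phi\equiv0$.
\end{proof}

\section{Finite rank fixed points of the Berezin transform}

We begin with the regularity result on which both main theorems depend.

\begin{proposition}\label{P:regular}
Let $f_1,\ldots,f_n$ be holomorphic on $\Omega$ and let $\psi_1,\ldots,\psi_n,h\in\cL$. Let $\cM\subset A^2$ be a closed subspace of finite codimension, put $\cS_0=\cS\cap\cM$, and suppose that
\begin{equation}\label{E:relation}
\sum_{j=1}^nf_j\,T_{\psi_j}p=T_hp,\qquad p\in\cS_0.
\end{equation}
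Let $x\in\Gamma$ be a point at which the functionals $p\mapsto T_{\psi_j}p(x)$ are linearly independent on $\{p\in\cS_0:p(x)=0\}$. Then for each $k$, the derivatives of $f_1,\ldots,f_n$ of order at most $k$ are bounded near $x$.
\end{proposition}

\begin{proof}
Put $M=2(N+1+k)$, and call $(\partial^\alpha p(z))_{|\alpha|<M}$ the jet of $p$ at $z$. A linear functional on $\cS$ that vanishes on $\cS_0$ has the form $\inner{\cdot}{y}$ with $y\in\cM^\perp$. So by Lemma \ref{L:independent}(a), every jet at $x$ is attained in $\cS_0$. Choose a finite dimensional subspace $\cF_0\subset\cS_0$ that is mapped bijectively onto the jets at $x$. The same then holds at all nearby $z\in\overline\Omega$.

Let $\mathcal V$ consist of the elements of $\cS_0$ with zero jet at $x$. We claim that the functionals $T_{\psi_j}p(x)$ remain independent on $\mathcal V$. Suppose that $\psi=\sum_j\lambda_j\psi_j$ and $T_\psi p(x)=0$ on $\mathcal V$. By linear algebra there are constants $c_\alpha$ and $y\in\cM^\perp$ such that
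\[T_\psi p(x)+\inner py=\sum_{0<|\alpha|<M}c_\alpha\partial^\alpha p(x),\qquad p\in\cS,\ p(x)=0.\]
Lemma \ref{L:independent}(b) shows that all $c_\alpha$ vanish. Hence $T_\psi p(x)=0$ whenever $p\in\cS_0$ and $p(x)=0$, and the hypothesis gives $\lambda_j=0$ for all $j$.

We can therefore choose $p_1,\ldots,p_n\in\mathcal V$ so that $[T_{\psi_j}p_i(x)]_{i,j}$ is the identity matrix. For $z$ near $x$, let $p_{i,z}$ be $p_i$ minus the element of $\cF_0$ with the same jet at $z$. Then $p_{i,z}\in\cS_0$ has zero jet at $z$, depends continuously on $z$, and equals $p_i$ for $z=x$. By Lemma \ref{L:flat}(a), the matrix $A(z)=[T_{\psi_j}p_{i,z}(z)]_{i,j}$ tends to the identity as $z\to x$.

Fix $z\in\Omega$ near $x$, put $p=p_{i,z}$ in \eqref{E:relation}, and differentiate at the point $z$. For $|\beta|\leq k$ we get
\[\sum_jA_{ij}(z)\,\partial^\beta f_j(z)=\partial^\beta(T_hp)(z)-\sum_j\sum_{\beta'<\beta}\binom{\beta}{\beta'}\partial^{\beta'}f_j(z)\,\partial^{\beta-\beta'}(T_{\psi_j}p)(z).\]
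The derivatives of $T_hp$ and $T_{\psi_j}p$ here are bounded independently of $z$, by Lemma \ref{L:flat}(b). Induction on $|\beta|$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fixed}(a)]
The functions $T_UK_w(z)$ and $\sum_jf_j(z)\overline{v_j(w)}K(z,w)$ are holomorphic in $z$ and anti-holomorphic in $w$. They agree for $z=w$, hence everywhere. By \eqref{E:rules} and the density of the kernels,
\begin{equation}\label{E:polarized}
\sum_jf_j\,T_{\bar v_j}p=T_Up,\qquad p\in A^2.
\end{equation}
Fix $x\in\Gamma$, let $v$ be a linear combination of the $v_j$, and suppose that $T_{\bar v}p(x)=0$ for all $p\in\cS$ with $p(x)=0$. Apply Lemma \ref{L:flat}(a) to $p_z=K_w(z)K_{w'}-K_{w'}(z)K_w$. By \eqref{E:rules},
\[0=T_{\bar v}p_x(x)=K_w(x)K_{w'}(x)\big(\overline{v(w')}-\overline{v(w)}\big).\]
As $K_w(x)\neq0$ for $w$ near $x$, the function $v$ is constant, so the combination is trivial. Proposition \ref{P:regular}, with $\cM=A^2$, now shows that each $f_j$ is smooth up to $\Gamma$. The same argument for $\bar U$ deals with the $v_j$.
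\end{proof}

For the rest of this section $\Omega$ is strongly pseudoconvex. If a nontrivial linear combination of the $f_j$, or of the $v_j$, is constant, then we can shorten the sum by subtracting from $U$ a function $f+\bar v$ with $f,v\in\cA$. Such functions are fixed by $B$. So in proving Theorem \ref{T:fixed}(b) we may assume that part (a) applies, and thus that $f_j,v_j\in C^\infty(\overline\Omega)$.

\begin{proof}[Proof of Theorem \ref{T:fixed}(b) for $n=1$]
Suppose that $U=f\bar v$ with $f$ and $v$ nonconstant. By \eqref{E:polarized}, $T_f$ commutes with $T_{\bar v}$. Hence $T_{\bar f}$ commutes with $T_v$. Choose $x\in\partial\Omega$ at which $|f|$ is maximal, and put $q_t=(v-v(x))^{2N+2}K_{x_t}$. Then
\[T_{\bar f}q_t=\overline{f(x_t)}\,q_t.\]
Near $x$ we have $|K_{x_t}(\zeta)|\lesssim|\zeta-x|^{-2N-2}$, so the $q_t$ are uniformly bounded there. By Theorem \ref{T:kernel}, they converge in $A^2$ to $q=(v-v(x))^{2N+2}K(\cdot,x)\neq0$. Thus $T_{\bar f}q=\overline{f(x)}q$, and so
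\[|f(x)|\,\|q\|^2\leq\int_\Omega|f|\,|q|^2\,dV.\]
This is impossible, since $|f|<|f(x)|$ in $\Omega$.
\end{proof}

Now let $N=2$. Fix $x\in\partial\Omega$ and coordinates satisfying \eqref{E:Moser} on a small neighborhood $W$ of $x$. We write $K$ and $dV$ for the Bergman kernel and the volume element in these coordinates, so that $K$ is multiplied by the usual Jacobian factors. Theorem \ref{T:kernel}(c) keeps its form. The Bergman kernel $K_0$ of $\Omega_0$ is a constant multiple of $\Psi_0^{-3}$, where
\[\Psi_0(z,w)=\frac{z_2-\bar w_2}{2i}-z_1\bar w_1.\]

Put $\sigma(\zeta)=\eps+\|\zeta\|$. For $w$ in a compact subset of $\Omega_0$, homogeneity and compactness show that $|\Psi_0(\zeta,\Lambda_\eps w)|$ is comparable to $\sigma^2$ on $\Omega_0\cup(\Omega\cap W)$. By \eqref{E:Moser}, the part of the symmetric difference $\Omega\triangle\Omega_0$ with $\|\zeta\|\leq s$ has volume $O(s^9)$ for small $s$. Hence
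\begin{equation}\label{E:integrals}
\int_{\C^2}\sigma^{-k}dV=O(\eps^{6-k})\quad(k>6),\qquad\int_{(\Omega\triangle\Omega_0)\cap W}\sigma^{-k}dV=O(\eps^{9-k})\quad(k>9),
\end{equation}
and the integral of $\sigma^{-k}$ outside $W$ is $O(1)$ for $k>6$. The next lemma is a weak form of well-known asymptotics. We include a proof for completeness.

\begin{lemma}\label{L:model}
For fixed $w\in\Omega_0$ and $\zeta\in\Omega\cap W$,
\[K(\zeta,\Lambda_\eps w)=K_0(\zeta,\Lambda_\eps w)+O(\sigma^{-3}).\]
\end{lemma}

\begin{proof}
The Taylor series of $\Psi$ at the origin is the polarization of the Taylor series of a defining function. By \eqref{E:Moser}, at the point $(\zeta,\Lambda_\eps w)$ we have $\Psi=E\Psi_0+O(\sigma^5)$, with $E$ smooth and nonvanishing. Expanding $aE^{-3}$ by weight, we obtain
\[K=K^{(0)}+K^{(1)}+K^{(2)}+O(\sigma^{-3}),\qquad K^{(k)}=a_k\Psi_0^{-3},\]
where $a_k$ is a polynomial of weight $k$ and $a_0\neq0$. The $K^{(k)}$ are the coefficients in the expansion of $\eps^6K(\Lambda_\eps z,\Lambda_\eps w)$, which is locally uniform on $\Omega_0\times\Omega_0$. So they are holomorphic in the first variable and Hermitian symmetric. Since $K^{(k)}=O(\sigma^{k-6})$, each $K^{(k)}(\cdot,w)$ belongs to $A^2(\Omega_0)$.

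By the reproducing property and Theorem \ref{T:kernel}(b),
\[K(\Lambda_\eps z,\Lambda_\eps w)=\int_{\Omega\cap W}K(\Lambda_\eps z,\zeta)K(\zeta,\Lambda_\eps w)\,dV(\zeta)+O(1).\]
Insert the expansion. By \eqref{E:integrals}, we may drop all terms that are $O(\sigma^{-9})$ and replace $\Omega\cap W$ by $\Omega_0$, with an error $O(\eps^{-3})$. Comparing the coefficients of $\eps^{-6}$, $\eps^{-5}$ and $\eps^{-4}$ gives
\[K^{(k)}=\sum_{i+j=k}K^{(i)}\circ K^{(j)},\qquad k=0,1,2,\]
where $\circ$ is composition of kernels on $\Omega_0$. The case $k=0$ gives $K^{(0)}=K_0$. Then $K^{(1)}=2K^{(1)}$, and so $K^{(2)}=2K^{(2)}$. Thus both vanish.
\end{proof}

\begin{proposition}\label{P:Paneitz}
Let $N=2$ and $U=\sum_jf_j\bar v_j$, with $f_j,v_j$ holomorphic and smooth on $\overline\Omega$. If $B(U)=U$, then the CR Paneitz operator annihilates $U|_{\partial\Omega}$.
\end{proposition}

\begin{proof}
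We work in the coordinates above. After changing $U$ by a pluriharmonic function, we may assume that $f_j(0)=v_j(0)=0$. Write $U=U_2+U_3+U_4+O(\|z\|^5)$, where $U_k$ is a polynomial of weight $k$. The average of $U_4$ over the rotations of $z_1$ has the form
\[\widetilde U_4=c_1|z_1|^4+c_2|z_1|^2z_2+c_3|z_1|^2\bar z_2+c_4|z_2|^2.\]
We first find two linear relations among these coefficients.

Since $B$ fixes $U$, $f_j$ and $\bar v_j$, the function
\[D(\zeta,w)=\sum_j\big(f_j(\zeta)-f_j(w)\big)\overline{\big(v_j(\zeta)-v_j(w)\big)}\]
satisfies $\int_\Omega D(\cdot,w)|K_w|^2dV=0$. Take $w=\Lambda_\eps e$ with $e=(0,i)$. Then $D=D_2+D_3+D_4+O(\sigma^5)$, where $D_k$ has weight $k$ in $(\zeta,w)$. By Lemma \ref{L:model},
\[D|K|^2=(D_2+D_3+D_4)|K_0|^2+O(\sigma^{-7})\quad\text{on }\Omega\cap W.\]
The integral over $\Omega\setminus W$ is $O(1)$. So \eqref{E:integrals} gives
\[\sum_{k=2}^4\eps^{k-6}\int_{\Omega_0}D_k(\zeta,e)\,d\mu(\zeta)=O(\eps^{-1}),\qquad d\mu=\frac{|K_0(\cdot,e)|^2}{K_0(e,e)}\,dV.\]
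Hence each of the three integrals is zero.

Now $D_2(\zeta,e)=|\zeta_1|^2\sum_j\partial_1f_j(0)\overline{\partial_1v_j(0)}$, so this last sum vanishes. The point $x$ was arbitrary. Thus for every tangential vector field $L$ of type $(1,0)$,
\begin{equation}\label{E:first}
\sum_jLf_j\,\overline{Lv_j}=0\quad\text{on }\partial\Omega.
\end{equation}
Near the origin we can take $L=\partial_1+(2i\bar z_1+O(\|z\|^4))\partial_2$. The terms of weight two on the left of \eqref{E:first} are then
\[\big(\partial_1\bar\partial_1+2i\bar z_1\partial_2\bar\partial_1-2iz_1\partial_1\bar\partial_2+4|z_1|^2\partial_2\bar\partial_2\big)U_4,\]
and they must vanish on $\partial\Omega_0$. Averaging over rotations gives
\[4c_1|z_1|^2+c_2(z_2+2i|z_1|^2)+c_3(\bar z_2-2i|z_1|^2)+4c_4|z_1|^2=0\quad\text{on }\partial\Omega_0.\]
With $z_2=i|z_1|^2$ this becomes
\begin{equation}\label{E:rel1}
4c_1+3i(c_2-c_3)+4c_4=0.
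\end{equation}

The second relation comes from $D_4$. The measure $\mu$ is invariant under rotations of $\zeta_1$, and the average of $D_4(\zeta,e)$ is
\[c_1|\zeta_1|^4+c_2|\zeta_1|^2\zeta_2+c_3|\zeta_1|^2\bar\zeta_2+c_4|\zeta_2-i|^2.\]
The Cayley transform $\zeta=\big(\xi_1,\,i(1-\xi_2)\big)/(1+\xi_2)$ carries normalized volume on the unit ball to $\mu$. There the monomials are orthogonal, and $\|\xi_1^k\xi_2^m\|^2=2\,k!\,m!/(k+m+2)!$. Expanding in powers of $\xi_2$, we find
\begin{align*}
\int|\zeta_1|^4d\mu&=\sum_{m\geq0}\frac{4(m+1)}{(m+2)(m+3)(m+4)}=1,\\
\int|\zeta_1|^2\zeta_2\,d\mu&=\sum_{m\geq0}\frac{2i(2m+1)}{(m+1)(m+2)(m+3)}=\frac{3i}2,\\
\int|\zeta_2-i|^2d\mu&=\sum_{m\geq1}\frac{8}{(m+1)(m+2)}=4.
\end{align*}
Therefore
\begin{equation}\label{E:rel2}
2c_1+3i(c_2-c_3)+8c_4=0.
\end{equation}

Adding \eqref{E:rel1} and \eqref{E:rel2} gives $c_1+i(c_2-c_3)+c_4=-c_4$. So on $\partial\Omega_0$, where $z_2=s+i|z_1|^2$ with $s$ real,
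\begin{equation}\label{E:plh}
\widetilde U_4=c_4(s^2-|z_1|^4)+(c_2+c_3)s|z_1|^2=c_4\re z_2^2+\tfrac12(c_2+c_3)\im z_2^2.
\end{equation}

It remains to relate this to the Paneitz operator. Let $\cP_\eps$ be the Paneitz operator of the hypersurface $\{r_\eps=0\}$, where $r_\eps=\eps^{-2}r\circ\Lambda_\eps$, for the contact form given by $r_\eps$. Let $\cP_0$ be that of $\partial\Omega_0$, and $\cP=\cP_1$. Use $(z_1,\re z_2)$ as coordinates on all these hypersurfaces. By \eqref{E:Moser}, $r_\eps=r_0+O(\eps^3)$ with all derivatives near the origin, so the coefficients of $\cP_\eps-\cP_0$ are $O(\eps^3)$. The transformation law gives
\[\eps^4\,\cP U(0)=\cP_\eps(U\circ\Lambda_\eps)(0)=\sum_{k=2}^4\eps^k\,\cP_0U_k(0)+O(\eps^5).\]
Hence $\cP U(0)=\cP_0U_4(0)$. As $\cP_0$ commutes with rotations of $z_1$, this equals $\cP_0\widetilde U_4(0)$, which is zero by \eqref{E:plh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fixed}(b) for $N=2$]
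By Proposition \ref{P:Paneitz} and Theorem \ref{T:Takeuchi}, the real and imaginary parts of $U|_{\partial\Omega}$ are CR pluriharmonic. Each is locally the real part of a CR function, which is unique up to an imaginary constant and extends holomorphically to the inner side of $\partial\Omega$. The differentials of these extensions patch together to a closed holomorphic one-form near $\partial\Omega$. The boundary is connected, so the form extends to $\Omega$ by Hartogs' theorem. It is exact since $H^1(\Omega,\R)=0$. We obtain a pluriharmonic function $H\in C^\infty(\overline\Omega)$ with $H=U$ on $\partial\Omega$.

The function $U-H$ is fixed by $B$ and vanishes on $\partial\Omega$. Each $|k_z|^2dV$ is a probability measure whose density is positive almost everywhere. So $|U-H|$ cannot attain a positive maximum in $\Omega$, and $U=H$.
\end{proof}

\section{Brown--Halmos type results}

If $\phi=f+\bar g$ is bounded and pluriharmonic and $\psi\in L^\infty$, then \eqref{E:rules} gives
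\begin{equation}\label{E:product}
T_\phi T_\psi p=f\,T_\psi p+T_{\bar g\psi}p,\qquad p\in A^2.
\end{equation}
We first deduce the results on semi-commutators.

\begin{proof}[Proof of Theorem \ref{T:sums}]
By \eqref{E:product}, $(T_{\phi_j}T_{\psi_j}-T_{\phi_j\psi_j})p=f_jT_{\bar v_j}p-T_{f_j\bar v_j}p$. Put
\[S=\sum_j(T_{\phi_j}T_{\psi_j}-T_{\phi_j\psi_j}),\qquad U=\sum_jf_j\bar v_j.\]
Then $\inner{Sk_z}{k_z}=U(z)-B(U)(z)$. A bounded operator is determined by these numbers, so $S=0$ if and only if $B(U)=U$. In that case $U$ is pluriharmonic by Theorem \ref{T:fixed}(b).

Conversely, suppose that $U$ is pluriharmonic and fix $z_0\in\Omega$. Power series at $z_0$ show that
\begin{equation}\label{E:tensor}
\sum_j\big(f_j(z)-f_j(z_0)\big)\overline{\big(v_j(w)-v_j(z_0)\big)}=0,\qquad z,w\in\Omega.
\end{equation}
Thus $U=f+\bar v$ with $f,v\in\cA$, and $B(U)=U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:commute}]
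The conditions are clearly sufficient. Write $\phi=f+\bar g$ and $\psi=u+\bar v$. After subtracting constants, we may assume that $f,g,u,v$ vanish at $z_0$. In (a), Theorem \ref{T:sums} and \eqref{E:tensor} give $f=0$ or $v=0$.

In (b), apply Theorem \ref{T:sums} to the pairs $(\phi,\psi)$ and $(-\psi,\phi)$. Then \eqref{E:tensor} reads $f(z)\overline{v(w)}=u(z)\overline{g(w)}$. If both sides vanish identically, then both symbols are holomorphic, both are anti-holomorphic, or one is constant. Otherwise $f=cu$ and $\bar g=c\bar v$ for some constant $c$, and $\phi=c\psi$.
\end{proof}

For zero products we combine Proposition \ref{P:regular} with the uniqueness result in Lemma \ref{L:unique}(b).

\begin{proof}[Proof of Theorem \ref{T:zero}]
Taking adjoints if necessary, we may assume that $T_\phi T_\psi$ has finite rank. Write $\phi=f+\bar g$. As $z$ tends to a point of $\Gamma$, we have $k_z\to0$ weakly, since $\|K_z\|\to\infty$ while each $K_w$ stays bounded. So $\inner{T_\psi k_z}{\bar\phi k_z}=\inner{T_\phi T_\psi k_z}{k_z}\to0$. By Lemma \ref{L:limit},
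\begin{equation}\label{E:boundary}
\lim_{t\to0}\phi^*(x)B(\psi)(x_t)=0\quad\text{for almost every }x\in\Gamma.
\end{equation}
Let $\cM=\ker(T_\phi T_\psi)$ and $\cS_0=\cS\cap\cM$. As $\cM$ has finite codimension, $\cS_0$ is dense in $\cM$. For $p,q\in\cS_0$, consider the holomorphic function
\[\Delta_{p,q}(z)=q(z)\,T_\psi p(z)-p(z)\,T_\psi q(z)=T_\psi\big(q(z)p-p(z)q\big)(z).\]
By Lemma \ref{L:flat}(a), it is continuous on $\Omega\cup\Gamma$.

Suppose first that some $\Delta_{p,q}$ is not identically zero. By Lemma \ref{L:unique}(a), $\Delta_{p,q}(x)\neq0$ for almost every $x\in\Gamma$. At such a point, the functional $T_\psi(\cdot)(x)$ is nonzero on the element $q(x)p-p(x)q$ of $\cS_0$, which vanishes at $x$. By \eqref{E:product}, the relation \eqref{E:relation} holds with $n=1$ and $h=-\bar g\psi$. Proposition \ref{P:regular}, with $k=3$, shows that $f$ is $C^2$ up to the boundary near $x$. Since $\phi\not\equiv0$, Lemma \ref{L:unique}(b) gives $\phi^*\neq0$ almost everywhere near $x$. Hence $\phi^*\neq0$ almost everywhere on $\Gamma$, and \eqref{E:boundary} proves the theorem.

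Suppose now that all $\Delta_{p,q}$ vanish. By density, there is a meromorphic function $m$ on $\Omega$ with $T_\psi p=mp$ for all $p\in\cM$. Let $k_z'$ be the orthogonal projection of $k_z$ onto $\cM$. As $z$ tends to a point of $\Gamma$, we have $\|k_z-k_z'\|\to0$. In particular $k_z'(z)=\|K_z\|\,\|k_z'\|^2\neq0$. So $m$ is holomorphic near $z$, and
\[m(z)\|k_z'\|^2=\inner{T_\psi k_z'}{k_z}.\]
Thus $m$ is bounded near each point of $\Gamma$, and $m(z)-B(\psi)(z)\to0$ there. If $m\not\equiv0$, then $m^*\neq0$ almost everywhere on $\Gamma$ by Lemma \ref{L:unique}(a). Then \eqref{E:boundary} gives $\phi^*=0$ almost everywhere on $\Gamma$, so $\phi\equiv0$, contrary to the hypothesis. Hence $m\equiv0$ and $B(\psi)^*=0$ on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:zero}]
Suppose that $\phi\not\equiv0$. In both cases $\psi$ is harmonic, so Theorem \ref{T:zero} and Lemma \ref{L:limit} give $\psi^*=0$ almost everywhere on $\Gamma$. In case (a), $\psi\equiv0$ by Lemma \ref{L:unique}(a). In case (b), $\Gamma=\partial\Omega$ and $\psi$ is the Poisson integral of $\psi^*$.
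\end{proof}

\begin{remark}
In Theorem \ref{T:zero}, Corollary \ref{C:zero} and Corollary \ref{C:commute}(a), the assumption $H^1(\Omega,\R)=0$ was used only to write the symbols in the form $f+\bar g$. For symbols of that form it can be omitted.

Three natural problems remain unsolved. First, we have not determined the commuting pairs for $N\geq3$. Theorem \ref{T:fixed}(a) reduces this problem to smooth symbols. But already on the ball the obstruction to smoothness has order $2N$ \cite{Gr}, and we know no analogue of Theorem \ref{T:Takeuchi} for the operator that replaces $\cP$.

Second, Theorem \ref{T:sums} does not allow a remainder of finite rank or a general smooth symbol on the right side. On the ball it is therefore weaker than the main theorem of \cite{LT}.

Third, we do not know whether the conclusion of Theorem \ref{T:zero} can be strengthened to $\psi=0$ for every bounded $\psi$.
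\end{remark}

\end{document}
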